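# Schur positivity of the Macdonald piece polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a formula for the Macdonald piece polynomial $\mathrm I_{\mu,\lambda,k}[X;q,t]$ of Kim and Oh in terms of Gelfand–Tsetlin patterns wound around a cylinder. We then prove their conjecture that $\mathrm I_{\mu,\lambda,k}$ is Schur positive up to an explicit sign, for all $\mu$, $\lambda$ and $k$. The formula comes from the column exchange rule, and the positivity from the purity of certain sheaves on Laumon spaces.

## 1. Introduction

Kim and Oh [KO24] computed one extreme part of each Macdonald piece polynomial and conjectured that the whole polynomial is Schur positive up to sign. We compute the whole polynomial and prove the conjecture. We begin with the background.

### 1.1. The science fiction conjecture

Haiman [Hai01] proved that the modified Macdonald polynomial $\widetilde H_\mu[X;q,t]$ is the Frobenius characteristic of the Garsia–Haiman module, and hence Schur positive. The science fiction conjecture of Bergeron and Garsia [BG99] predicts how these modules intersect when their shapes come from one partition by deleting a single corner.

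For two shapes, the predicted character is a divided difference that Butler conjectured to be Schur positive. Kim, Lee and Oh [KLO22] proved its monomial positivity. Butler's conjecture was settled by Guo, Kang and Xiong [GKX26], and again by Khoroshkin and Makedonskyi [KM26]. Guo, Kang, Su and Xiong [GKSX26] then proved the predicted formula for any number of shapes, together with a decomposition of the modules into primitive pieces. These three papers build on Haiman's theorem, and each deletes one corner at a time.

### 1.2. Macdonald piece polynomials

Piece polynomials arise when $k$ corners are deleted at once. Choose $n$ corners of a partition $\mu$, not necessarily all of them, lying in rows $h_1<\dots<h_n$. Put
$$u_i=q^{\mu_i-1}t^{i-1},\qquad w_j=u_{h_j},\qquad z_j=w_j^{-1}.$$
Let $1\le k<n$ and $r=n-k$. For $S\in\binom{[n]}k$, let $\mu^S$ be $\mu$ without the corners indexed by $S$. For a partition $\lambda\subseteq(r^k)$, define
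$$\mathrm I_{\mu,\lambda,k}=(-1)^{|\lambda|}\sum_{S\in\binom{[n]}k}\frac{s_\lambda[z_S]\prod_{j\notin S}z_j}{\prod_{i\in S,\,j\notin S}(z_j-z_i)}\,\widetilde H_{\mu^S}.$$
Write $\kappa=(r-\lambda_k,\dots,r-\lambda_1)$, let $\tilde\lambda$ be the conjugate of $\kappa$, and set $\operatorname{adj}(\tilde\lambda)=\sum_i\max(\tilde\lambda_i-i,0)$.

**Theorem 1.1** ([KO24, Theorem 1.2]). *Suppose all corners are chosen, and let $N_0=|\mu|-k-|\tilde\lambda|$. Then $e_N^\perp\mathrm I_{\mu,\lambda,k}=0$ for $N>N_0$. Up to an explicit monomial, $e_{N_0}^\perp\mathrm I_{\mu,\lambda,k}$ equals both $\nabla s_{\tilde\lambda}$ and $(-1)^{\operatorname{adj}(\tilde\lambda)}\mathrm{LW}_{\tilde\lambda}$.*

Here $\mathrm{LW}$ is the Loehr–Warrington formula [LW08], first proved in [BHMPS25]. Theorem 1.1 says nothing about $N<N_0$. Kim and Oh asked for a combinatorial formula for $\mathrm I_{\mu,\lambda,k}$ itself, and made the following conjecture.

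**Conjecture 1.2** ([KO24, Section 1.4]). *The function $(-1)^{\operatorname{adj}(\tilde\lambda)}\mathrm I_{\mu,\lambda,k}$ is Schur positive.*

The primitive pieces of [GKSX26] account for $k=1$. For general $k$, we know of no earlier proof even of monomial positivity.

### 1.3. Main results

Call row $i$ *flat* if $i<h_n$ and $i\notin\{h_1,\dots,h_n\}$, and put
$$\Pi=\prod_{i\text{ flat}}\ \prod_{j:\,h_j>i}\Bigl(1-\frac{w_j}{u_i}\Bigr),\qquad \delta=|\tilde\lambda|-\operatorname{adj}(\tilde\lambda).$$
Section 2.2 defines integers $m_1,\dots,m_n$, a set $\mathcal W$ of *winding tableaux*, and a monomial weight $\operatorname{wt}$.

**Theorem 1.3.** *For every $\mu$, every choice of $n$ corners, every $1\le k<n$ and every $\lambda\subseteq(r^k)$, the following hold.*

*(a) As Laurent series in $t$,*
$$(-1)^{\operatorname{adj}(\tilde\lambda)}\,\mathrm I_{\mu,\lambda,k}=q^{-\delta}\prod_{j=1}^n w_j^{m_j+j-n}\cdot\Pi\cdot\sum_{T\in\mathcal W}\operatorname{wt}(T).$$

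*(b) Every Schur coefficient of $(-1)^{\operatorname{adj}(\tilde\lambda)}\mathrm I_{\mu,\lambda,k}$ lies in $\mathbb N[q^{\pm1},t^{\pm1}]$. In particular, Conjecture 1.2 is true.*

Thus $e_N^\perp\mathrm I_{\mu,\lambda,k}$ is determined, and is Schur positive up to the same sign, for every $N\ge0$. If there are no flat rows, then $\Pi=1$ and $\mathcal W$ is finite, which gives the following.

**Corollary 1.4.** *If $\mu$ has distinct parts and all corners are chosen, Theorem 1.3(a) is a finite, cancellation-free monomial expansion.*

The proof does not use the Hilbert scheme, but it borrows several ideas.

- The straightening in Section 3.3 parallels [KO24, Section 4.3] and the $q$-wedge relations of [KMS95].
- Localizing the Springer sheaf is the method of Grojnowski and Haiman [GH07] for LLT positivity.
- Counting bundles on $\mathbb P^1$ and isolating a local factor follows Mellit [Mel20].
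- Separating summands by their supports is familiar from [BFGM02].

### 1.4. Organization

Section 2 recalls the Haglund–Haiman–Loehr formula and defines winding tableaux. Section 3 proves Theorem 1.3(a). Section 4 collects the sheaf theory used in Section 5 to prove Theorem 1.3(b). Section 6 lists what remains open.

## 2. Winding tableaux

Fix an integer $p>|\mu|$. We work in the variables $x_1,\dots,x_{p-1}$ and set $x_0=1$. An integer $a$ has *winding number* $\operatorname{wd}(a)=\lfloor a/p\rfloor$ and *letter* $\bar a=a-p\operatorname{wd}(a)$. We write $\chi$ for the indicator of a statement.

### 2.1. The HHL formula and the column exchange rule

Diagrams are in French notation, with columns aligned at the bottom. The cell below $c$ is $c^-$. A pair $(c,c')$ is *attacking* if $c$ is left of $c'$ in the same row, or $c$ is one row above $c'$ and strictly to its right.

For a filling $\sigma$, an *inversion* is an attacking pair with $\sigma(c)<\sigma(c')$, and a *descent* is a cell with $\sigma(c)<\sigma(c^-)$. This reverses the usual order on the finite alphabet, which is harmless.

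Let $c$ lie in row $i\ge2$ of a column of height $h$. Then $\operatorname{arm}(c)$ counts the columns to its right with height in $[i,h]$, and the columns to its left with height in $[i-1,h-1]$. Put
$$f(c)=q^{-\operatorname{arm}(c)}t^{h-i+1},\qquad \operatorname{stat}(\sigma)=q^{\operatorname{inv}(\sigma)}\prod_{c\text{ a descent}}f(c).$$

**Theorem 2.1** ([HHL05, HHL08]). *For any rearrangement of the columns of a partition $\nu$, we have $\widetilde H_\nu=\sum_\sigma\operatorname{stat}(\sigma)x^\sigma$, summed over fillings by $1,\dots,p-1$.*

**Proposition 2.2** (Column exchange rule [KLO22]; see [KO24, Proposition 5.3]). *Take two columns of heights $h>h'$, the taller on the left. Suppose their descent weights satisfy $f(i,1)/f(i,2)=q^{-1}f(h'+1,1)$ for $2\le i\le h'$. Exchange the columns together with their weights, and divide the weight in row $h'+1$ by $q$. Then there is a bijection between fillings of the two diagrams that preserves $\operatorname{stat}$ and the multiset of letters in each row.*

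Call the column containing the $j$-th chosen corner *marked column $j$*. For $\pi\in\mathfrak S_n$, let $D_\pi$ consist of the unmarked columns of $\mu$ in a fixed order, followed by the marked columns $\pi(1),\dots,\pi(n)$.

**Lemma 2.3.** *(1) On unmarked columns, $f$ does not depend on $\pi$. If $c$ lies in row $i+1$ of marked column $j$, then*
$$f(c)=q^{\epsilon}w_j/u_i,\tag{2.1}$$
*where $\epsilon=1$ if a marked column of height $i$ lies to the right of $c$, and $\epsilon=0$ otherwise.*

*(2) Let $S=\{\pi(r+1),\dots,\pi(n)\}$. Then $\widetilde H_{\mu^S}=\sum_\sigma\operatorname{stat}(\sigma)x^\sigma$, summed over fillings of $D_\pi$ with $0$ in the bottom cells of the last $k$ columns and letters $1,\dots,p-1$ elsewhere.*

*Proof.* The first claim in (1) is clear. For the second, the arm counts $\mu_{i+1}-\mu_{h_j}$ columns with height in $[i+1,h_j-1]$, and $\mu_i-\mu_{i+1}-\epsilon$ columns of height $i$.

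For (2), the zeros lie in no inversion and create no descent. Delete them, lower the last $k$ columns by one row, and move these columns to the far left. This is the cycling rule: it preserves attacking pairs and the weights $f$. The result is a rearrangement of $\mu^S$, so Theorem 2.1 applies. ∎

### 2.2. Winding tableaux

Put $A_m=\{pm+1,\dots,pm+p-1\}$ and $B_m=\{pm\}$. The $n$ intervals
$$A_{n-2},\,A_{n-3},\,\dots,\,A_{k-1},\qquad B_{\kappa_1+k-1},\,B_{\kappa_2+k-2},\,\dots,\,B_{\kappa_k}\tag{2.2}$$
are disjoint. List them in decreasing order as $\Lambda_1>\dots>\Lambda_n$, and let $m_j$ be the subscript of $\Lambda_j$.

**Definition 2.4.** A *winding tableau* is a filling $T$ of $D_{\mathrm{id}}$ by integers with the following properties. Here $T_{i,j}$ is the entry in row $i$ of marked column $j$.

- **(W1)** $T_{1,j}\in\Lambda_j$ for all $j$, and no other entry is divisible by $p$.
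- **(W2)** $T_{i,j}\le T_{i+1,j}<T_{i,j-1}$. The second inequality is dropped if $T_{i,j-1}$ does not exist.
- **(W3)** In each unmarked column the bottom entry lies in $A_0$, and $0\le T(c)-T(c^-)<p$.

Let $\mathcal W$ be the set of winding tableaux, and define
$$\operatorname{wt}(T)=q^{\operatorname{inv}(\bar T)}\,x^{\bar T}\prod_c f(c)^{\operatorname{wd}T(c)-\operatorname{wd}T(c^-)}.$$

Each $f(c)$ has positive degree in $t$, so the sum in Theorem 1.3(a) converges.

**Example 2.5.** Let $\mu=(3,2,1)$, $n=3$, $k=2$ and $\lambda=\emptyset$. Then $\tilde\lambda=(2)$, $\Lambda=(B_2,A_1,B_1)$, and the prefactor is $q^{-1}t^2$. The four nonzero letters satisfy
$$\bar T_{2,3}<\bar T_{1,2}\le\bar T_{2,2},\qquad \bar T_{2,3}\le\bar T_{3,3}<\bar T_{2,2},$$
and there are always three inversions. Hence $\mathrm I_{\mu,\emptyset,2}=-q^2t^2s_{22}$.

## 3. Proof of Theorem 1.3(a)

### 3.1. Technical lemmas

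Put $\ell=h_n$, $J_i=\{j:h_j\ge i\}$ and $n_i=|J_i|$. Until Section 3.4 we treat $u_1,\dots,u_\ell$ as indeterminates, keep $w_j=u_{h_j}$, and define $f$ on marked columns by (2.1).

Set $y_{i+1}=u_{i+1}/u_i$ if $i$ is flat, and $y_{i+1}=qu_{i+1}/u_i$ otherwise. Then
$$y_{i+1}\cdots y_{h_j}=q^{\#\{j'\in J_i:\,j'<j\}}\,w_j/u_i\qquad(j\in J_i).\tag{3.1}$$
We work with formal Laurent series in $y_2,\dots,y_\ell$. Take further indeterminates $\xi_{i,\sigma}$ for $0\le\sigma<p$, and put $\xi_i(a)=\xi_{i,\bar a}\,y_i^{\operatorname{wd}(a)}$ for $i\ge2$.

For an ordering $\pi$ of $J_i$, let $D_{i,\pi}$ consist of these marked columns, in this order, truncated to rows $\ge i$. For an integer filling $T$ of $D_{i,\pi}$, define
$$\operatorname{att}(T)=\sum_{(c,c')\text{ attacking}}\Bigl\lceil\frac{T(c')-T(c)}p\Bigr\rceil,\qquad [T]=q^{\operatorname{att}(T)}\prod_{i'>i}\ \prod_{c\text{ in row }i'}\xi_{i'}(T(c)).$$

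**Lemma 3.1.** *If the bottom row of $T$ is $(a_1,\dots,a_{n_i})$, then*
$$[T]=q^{\operatorname{inv}(\bar T)}\prod_{i'>i}\ \prod_{c\text{ in row }i'}\xi_{i',\bar T(c)}\,f(c)^{\operatorname{wd}T(c)-\operatorname{wd}T(c^-)}\cdot\prod_s\Bigl(q^{s-1}\frac{w_{\pi(s)}}{u_i}\Bigr)^{\operatorname{wd}(a_s)}.$$

*Proof.* This is clear if all entries lie in $[0,p)$. Now add $p$ to the entries of column $j=\pi(s)$ in rows $\ge i'$, and count attacking pairs one column $j'$ at a time.

If $i'>i$, then $\operatorname{att}$ drops by one for each $j'$ on the left with $i'-1\le h_{j'}<h_j$, and for each $j'$ on the right with $i'\le h_{j'}<h_j$. By (3.1) and (2.1), $[T]$ is multiplied by $f(c)$, where $c$ is the cell of column $j$ in row $i'$.

If $i'=i$, then $\operatorname{att}$ changes by $s-1-\#\{j'\in J_i:j'<j\}$, so $[T]$ is multiplied by $q^{s-1}w_j/u_i$.

In both cases the right side changes by the same factor. ∎

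Let $\Psi_{i,\pi}(\mathbf a)$ be the sum of $[T]$ over all $T$ with bottom row $\mathbf a$ and $0\le T(c)-T(c^-)<p$ for all $c$. For such $T$, the exponent of $f(c)$ in Lemma 3.1 is $1$ at descents of $\bar T$ and $0$ elsewhere. Define
$$\Delta_i=\prod_{j<j'\text{ in }J_i}\Bigl(1-\frac{w_{j'}}{w_j}\Bigr),\qquad \Phi_i(\mathbf a)=\Delta_i^{-1}\sum_\pi\operatorname{sgn}(\pi)\,\Psi_{i,\pi}(\mathbf a).$$
In particular $\Phi_\ell=1$. In the next lemma we display two adjacent arguments, in positions $s$ and $s+1$, and keep the others fixed.

**Lemma 3.2.** *(1) If $|a-a'|<p$, then*
$$q^{-m'}\bigl(\Phi_i(a+pm,\,a'+pm')+\Phi_i(a'+pm,\,a+pm')\bigr)$$
*is antisymmetric in the integers $m,m'$.*

*(2) Suppose $g(b+p)=\gamma g(b)$ for all $b$. For any integer $e$, the sum*
$$\sum_{b,b'\ge e}q^{\lceil(e-b')/p\rceil}g(b)g(b')\,\Phi_i(b,b')$$
*vanishes whenever it converges formally.*

*Proof.* We claim that $\Psi_{i,\pi}(a,a')+\Psi_{i,\pi}(a',a)$ is unchanged when $\pi(s)$ and $\pi(s+1)$ are exchanged. Adding a constant to all entries preserves $\operatorname{att}$ and amounts to a substitution in the $\xi_{i',\sigma}$. So we may assume $a,a'\in[0,p)$.

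By (2.1), the two columns satisfy the hypothesis of Proposition 2.2, and exchanging them does not alter the weights of other columns. Their inversions with other columns depend only on their row contents. The claim now follows from Lemma 3.1 and Proposition 2.2.

By Lemma 3.1, the shifts by $pm$ and $pm'$ multiply this sum by
$$q^{m'}\,(q^{s-1}/u_i)^{m+m'}\,w_{\pi(s)}^m\,w_{\pi(s+1)}^{m'}.$$
Summing over $\pi$ with signs proves (1).

For (2), write $b=a+pm$ and $b'=a'+pm'$ with $a,a'\in[e,e+p)$. Then $\lceil(e-b')/p\rceil=-m'$, and the terms cancel by (1). ∎

### 3.2. Removing a row

Index $\mathbf a$ by $J_i=\{j_0,\dots,n\}$ and $\mathbf b$ by $J_{i+1}$, and set $a_{j_0-1}=+\infty$. Put
$$K_i(\mathbf a,\mathbf b)=q^{\sum_{j<j'}\lceil(a_{j'}-a_j)/p\rceil+\sum_{j<j'}\lceil(a_j-b_{j'})/p\rceil}\prod_j\xi_{i+1}(b_j).$$
Let $\Pi_i=\prod_{j\in J_i}(1-w_j/u_i)$ if $i$ is flat, and $\Pi_i=1$ otherwise.

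**Proposition 3.3.** *For $i<\ell$ and every $\mathbf a$,*
$$\Phi_i(\mathbf a)=\Pi_i\sum_{\mathbf b}\ \prod_{j\in J_{i+1}}\bigl(\chi(b_j\ge a_j)-\chi(b_j\ge a_{j-1})\bigr)\,K_i(\mathbf a,\mathbf b)\,\Phi_{i+1}(\mathbf b).$$
*Moreover, each $\Phi_i(\mathbf a)$ is a Laurent polynomial.*

*Proof.* By Lemma 3.1, raising $b_j$ by $p$ multiplies $K_i(\mathbf a,\mathbf b)\Psi_{i+1,\pi}(\mathbf b)$ by $w_{j'}/u_i$, where $j'$ is the column carrying $b_j$. Hence, for any integers $e_j$,
$$\sum_{b_j\ge e_j}K_i\Psi_{i+1,\pi}=\prod_{j\in J_{i+1}}\Bigl(1-\frac{w_j}{u_i}\Bigr)^{-1}\sum_{e_j\le b_j<e_j+p}K_i\Psi_{i+1,\pi}.\tag{3.2}$$

Expand the product of differences. As a function of $b_{j-1}$ and $b_j$, the kernel $K_i$ has the form $g(b_{j-1})g(b_j)q^{\lceil(a_{j-1}-b_j)/p\rceil}$. So any term containing both $\chi(b_{j-1}\ge a_{j-1})$ and $\chi(b_j\ge a_{j-1})$ vanishes by Lemma 3.2(2).

Suppose $i$ is flat. Only the term with all $b_j\ge a_j$ survives. For $e_j=a_j$, the last sum in (3.2) is $\Psi_{i,\pi}(\mathbf a)$. Since $\Delta_i=\Delta_{i+1}$, the identity follows.

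Suppose $i$ is not flat, so that $u_i=w_{j_0}$. There is one surviving term for each $j_1\in J_i$. It has sign $(-1)^{j_1-j_0}$, with $e_j=a_{j-1}$ for $j\le j_1$ and $e_j=a_j$ for $j>j_1$. In the last sum of (3.2) we have $\lceil(a_{j-1}-b_j)/p\rceil=0$ for $j\le j_1$. That sum is therefore $\Psi_{i,\pi'}(\mathbf a)$, where $\pi'$ is obtained from $\pi$ by inserting column $j_0$ so that it carries $a_{j_1}$. The identity follows from
$$\operatorname{sgn}\pi'=(-1)^{j_1-j_0}\operatorname{sgn}\pi,\qquad \Delta_i=\Delta_{i+1}\prod_{j\in J_{i+1}}(1-w_j/u_i).$$

Finally, $\Phi_i(\mathbf a)$ is a finite combination of values of $\Phi_{i+1}$. For flat $i$ it equals $\sum_{a_j\le b_j<a_j+p}K_i\Phi_{i+1}$, and otherwise the stated sum is finite. Polynomiality follows by induction. ∎

If $\mathbf a$ is strictly decreasing, the product of differences is the indicator of $a_j\le b_j<a_{j-1}$, and then $\mathbf b$ is strictly decreasing too. Iterating gives
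$$\Phi_1(\mathbf a)=\Pi\sum_T[T]\qquad(a_1>\dots>a_n),\tag{3.3}$$
where $T$ runs over fillings of $D_{1,\mathrm{id}}$ with bottom row $\mathbf a$ that satisfy (W2).

### 3.3. Straightening the first row

From now on set $\xi_{1,0}=1$, and $\xi_{i,0}=0$ for $i\ge2$. For finite sets $C_1,\dots,C_n$ of integers, write
$$C_1C_2\cdots C_n=\sum_{a_s\in C_s}q^{-\sum_s(s-1)\operatorname{wd}(a_s)}\,\Phi_1(\mathbf a)\prod_s\xi_{1,\bar a_s}.$$

**Lemma 3.4.** *We have $A_{n-2}\cdots A_{k-1}B_{\kappa_1+k-1}\cdots B_{\kappa_k}=(-q)^{-\delta}\Lambda_1\cdots\Lambda_n$.*

*Proof.* Apply Lemma 3.2(1) to the pairs $(\sigma,\sigma')$, $(\sigma,0)$ and $(\sigma,p)$, where $\sigma,\sigma'\in A_0$. It shows that in any two adjacent positions, each of
$$A_mA_{m'},\qquad A_mB_{m'}+B_mA_{m'},\qquad qA_mB_{m'+1}+B_{m+1}A_{m'}$$
is antisymmetric in $m,m'$. The third relation gives $B_{m+1}A_m=-qA_mB_{m+1}$, and for $m'>m+1$ it gives
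$$B_{m'}A_m+qA_mB_{m'}=-B_{m+1}A_{m'-1}-qA_{m'-1}B_{m+1}.\tag{3.4}$$

Use the second relation and (3.4) to induct on $m'-m\ge0$. We find that both $B_mA_{m'}$ and $B_{m'}A_m$ are combinations of products $A_eB_{e'}$ with $m\le e\le m'$. Substituting into (3.4), we obtain for $m<m'$
$$A_mB_{m'}=-q^{-1}B_{m'}A_m+\bigl(\text{a combination of }A_eB_{e'}\text{ with }m<e<m'\bigr).$$

Now move the $B$'s leftward into place, starting with the first. Their subscripts are at most $n-1$. So when $B_{m'}$ passes $A_m$, the factors immediately to the left are $A_{m'-1}\cdots A_{m+1}$, and the error terms vanish by the first relation. The number of moves is $\sum_s\max(\kappa_s-s+1,0)=\delta$. ∎

### 3.4. Completion of the proof

Let $\alpha=(\alpha_{i,\sigma})_{\sigma\ge1}$ record how often each nonzero letter occurs in each row of the marked columns. Let $\tau$ be a filling of the unmarked columns by $1,\dots,p-1$. The unmarked columns lie on the left, so the number of inversions involving an unmarked cell depends only on $\tau$ and $\alpha$. Call it $\operatorname{inv}(\tau;\alpha)$.

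For a set $\mathcal D$ of unmarked cells above the first row, put
$$R_{\mathcal D,\alpha}=\sum_{\tau:\ \operatorname{Des}(\tau)=\mathcal D}q^{\operatorname{inv}(\tau;\alpha)}x^\tau\prod_{i,\sigma}x_\sigma^{\alpha_{i,\sigma}}.$$
Let $\Theta$ be the linear map that specializes $u_i=q^{\mu_i-1}t^{i-1}$ and sends $\xi^\alpha$ to $\sum_{\mathcal D}R_{\mathcal D,\alpha}\prod_{c\in\mathcal D}f(c)$.

*Proof of Theorem 1.3(a).* Let $e_1,\dots,e_n$ be the subscripts in (2.2), and let $M=\sum e_s=\sum m_j$. By Lemmas 2.3 and 3.1, $\Theta$ sends the left side of Lemma 3.4 to
$$u_1^{-M}\prod_jw_j^{n-j}\cdot\sum_{\pi}\frac{\operatorname{sgn}(\pi)\prod_sw_{\pi(s)}^{e_s}}{\prod_{j<j'}(w_j-w_{j'})}\,\widetilde H_{\mu^{\{\pi(r+1),\dots,\pi(n)\}}}.$$
By the bialternant formula, the sum over $\pi$ equals
$$\sum_S\frac{s_\kappa[w_S]\prod_{j\notin S}w_j^{k-1}}{\prod_{i\in S,\,j\notin S}(w_j-w_i)}\,\widetilde H_{\mu^S}=(-1)^{|\kappa|}\,\mathrm I_{\mu,\lambda,k}.$$
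The last equality uses $s_\kappa[w_S]=s_\lambda[z_S]\prod_{i\in S}w_i^r$ and $|\lambda|+|\kappa|=kr$.

By (3.3) and Lemma 3.1, $\Theta$ sends $\Lambda_1\cdots\Lambda_n$ to
$$u_1^{-M}\prod_jw_j^{m_j}\cdot\Pi\sum_{T\in\mathcal W}\operatorname{wt}(T).$$
Since $|\kappa|-\delta=\operatorname{adj}(\tilde\lambda)$, Lemma 3.4 completes the proof. ∎

For part (b), define
$$\Gamma_\alpha=\sum_Tq^{\operatorname{att}(T)}\prod_{i\ge2}y_i^{\sum_j\operatorname{wd}T_{i,j}},$$
summed over fillings of the marked columns with content $\alpha$ that satisfy (W1) and (W2). We have shown that $\Pi\sum_\alpha\Gamma_\alpha\xi^\alpha$ is a Laurent polynomial. Its image under $\Theta$ is a monomial times $(-1)^{\operatorname{adj}(\tilde\lambda)}\mathrm I_{\mu,\lambda,k}$. Hence Theorem 1.3(b) follows from the next proposition.

**Proposition 3.5.** *For every $\mathcal D$, the series $\Pi\sum_\alpha R_{\mathcal D,\alpha}\Gamma_\alpha$ is symmetric in $x$, and its Schur coefficients lie in $\mathbb N[q^{\pm1}][[y]]$.*

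## 4. Effective classes and the Springer sheaf

### 4.1. Preliminaries

We work over a finite field $\mathbb F_v$ and put $q=v^{-1}$. The Grothendieck group of mixed $\overline{\mathbb Q}_l$-complexes on a variety is free on the simple perverse sheaves. A class is determined by its trace functions over all finite extensions [Lau87, Théorème 1.1.2]. We write $1$ for the constant sheaf and $v$ for the Tate twist $(-1)$. A class is *equivariant* for a connected group if its constituents are.

Call a class *effective* if it is a sum of terms $(-1)^i[\mathcal P]$ with $\mathcal P$ simple perverse of weight $i$. Equivalently, it is the class of a pure complex of weight $0$. We use the following facts.

- **(E1)** On a smooth variety, $1$ is effective. Effectivity is preserved by multiplication by $v^{\pm1}$, by smooth pullback and by proper pushforward [BBD82, Section 5].
- **(E2)** Discarding some constituents of an effective class leaves an effective class.
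- **(E3)** Let $\mathbb G_m$ act on a smooth variety, and let $\mathcal C$ be a fixed component. For an equivariant class $F$, the hyperbolic localization $\operatorname{Loc}F$ is the class on $\mathcal C$ whose trace at $c$ is the sum of the traces of $F$ at the points with limit $c$. If $F$ is effective, so is $\operatorname{Loc}F$ [Bra03, Theorem 8].
- **(E4)** Suppose an effective class on a point has trace $g(v^m)$ over $\mathbb F_{v^m}$ for all $m$, where $g$ is a Laurent polynomial. Then $g$ has nonnegative coefficients.

Facts (E2) and (E4) are immediate from the definition. We also use that, in a smooth variety, the points with limit $c$ form an affine space whose dimension is the number of positive weights on the tangent space at $c$ [BB73].

### 4.2. The Springer sheaf

Take vector spaces $V_1,\dots,V_\ell$ with $\dim V_1=r$ and $\dim V_i=n_i$ for $i\ge2$. Put
$$E=\bigoplus_{i<\ell}\operatorname{Hom}(V_{i+1},V_i),\qquad G=\prod_i GL(V_i).$$
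Let $L_\alpha$ be the class on $E$ whose trace at $\phi$ counts the tuples of flags
$$0=V_i^0\subseteq\dots\subseteq V_i^{p-1}=V_i,\qquad \dim V_i^\sigma/V_i^{\sigma-1}=\alpha_{i,\sigma},\qquad \phi(V_{i+1}^\sigma)\subseteq V_i^\sigma.$$
Set $\operatorname{eq}(\alpha)=\sum_{i,\sigma}\binom{\alpha_{i,\sigma}}2$.

**Proposition 4.1.** *For every $\mathcal D$, we have*
$$\sum_\alpha v^{\operatorname{eq}(\alpha)}R_{\mathcal D,\alpha}L_\alpha=\sum_\gamma s_\gamma(x)F_{\mathcal D,\gamma},$$
*where each $F_{\mathcal D,\gamma}$ is effective and is a $\mathbb Z[v^{\pm1}]$-combination of the $L_\alpha$.*

*Proof.* Let $V$ be the direct sum of the $V_i$ and of one line for each unmarked cell. For a weak composition $\beta$ of $\dim V$ with $p-1$ parts, let $\widetilde{\mathfrak g}_\beta$ be the smooth variety of pairs consisting of a flag of type $\beta$ and an endomorphism preserving it. By Springer theory [BM83], the pushforward of $1$ to $\mathfrak g=\mathfrak{gl}(V)$ is $\sum_\gamma K_{\gamma\beta}\mathcal S_\gamma$. Here $K_{\gamma\beta}$ is the Kostka number and $\mathcal S_\gamma$ is effective. So the generating function of these pushforwards is $\sum_\gamma s_\gamma(x)\mathcal S_\gamma$.

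Number the unmarked columns $1,\dots,N-1$ from the left, and regard all marked columns together as block $N$. Give the summand of $V$ in row $i$ and block $j$ the degree $Ni-j$. Let $\mathfrak g_d$ consist of the maps lowering degree by $d$. Let $\mathbb G_m$ act on flags through this grading, and on $\mathfrak g_d$ with weight $N-d$.

The fixed locus in $\mathfrak g$ is $\mathfrak g_N=E\times E'$, where $E'$ has one coordinate for each unmarked cell above the first row. A fixed flag consists of a filling $\tau$ of the unmarked cells and flags in the $V_i$ of some type $\alpha$. A point of $E'$ preserves it exactly when its coordinates at the descents of $\tau$ vanish. Write $E'_{\mathcal D}$ for this subspace, where $\mathcal D=\operatorname{Des}(\tau)$.

Let $\mathfrak p$ be the stabilizer of the flag. The number of positive tangent weights on $\widetilde{\mathfrak g}_\beta$ is
$$\dim(\mathfrak g/\mathfrak p)_{<0}+\dim\mathfrak p_{<N}=\dim\mathfrak g_{<0}+\dim\mathfrak p_0+\sum_{0<d<N}\dim\mathfrak p_d.$$
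Here $\dim\mathfrak p_0$ is a constant plus $\operatorname{eq}(\alpha)$. The last sum counts the attacking pairs in different blocks that are not inversions, so it is a constant minus $\operatorname{inv}(\tau;\alpha)$. Therefore, up to a fixed power of $v$,
$$\sum_\gamma s_\gamma(x)\operatorname{Loc}\mathcal S_\gamma=\sum_{\mathcal D}\Bigl(\sum_\alpha v^{\operatorname{eq}(\alpha)}R_{\mathcal D,\alpha}L_\alpha\Bigr)\boxtimes1_{E'_{\mathcal D}}.$$
Different sets $\mathcal D$ contribute different constituents. So each inner sum is symmetric in $x$, and its Schur coefficients are effective by (E2) and (E3). They are integer combinations of its monomial coefficients, which gives the last assertion. ∎

## 5. Proof of Theorem 1.3(b)

We prove Proposition 3.5 in three steps.

- In Section 5.1, we transfer effective classes from $E$ to a Quot scheme and show that multiplication by $\Pi$ keeps the result effective.
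- In Section 5.2, we define a functional $\omega$ that preserves effectivity.
- In Section 5.3, we show that these operations send $L_\alpha$ to a monomial multiple of $\Pi\,\Gamma_\alpha$.

### 5.1. Laumon spaces and the factor $\Pi$

Let $\mathcal Q$ be the smooth projective variety of pairs of sheaves $\mathcal E_1'\subset\mathcal E_1\subseteq\mathcal O^n$ on $\mathbb P^1$ such that
$$\operatorname{rk}\mathcal E_1=n,\qquad \deg\mathcal E_1=-d_1,\qquad \mathcal E_1(-[0])\subset\mathcal E_1',\qquad\dim\mathcal E_1/\mathcal E_1'=r,$$
where $d_1=\sum_jm_j+\binom n2$.

For $\mathbf d=(d_2,\dots,d_\ell)$, let $Y_{\mathbf d}$ be the projective scheme of such pairs together with subsheaves $\mathcal E_\ell\subseteq\dots\subseteq\mathcal E_2\subseteq\mathcal E_1$, where $\mathcal E_i$ has rank $n_i$ and degree $-d_i$ (compare [Lau90]). For flat $i$, the quotient $\mathcal E_i/\mathcal E_{i+1}$ is torsion. Taking its divisor defines a proper map
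$$\rho:Y_{\mathbf d}\to\mathcal Q\times\mathcal B_{\mathbf d},\qquad \mathcal B_{\mathbf d}=\prod_{i\text{ flat}}\operatorname{Sym}^{d_{i+1}-d_i}\mathbb P^1.$$
Taking $V_1=\mathcal E_1/\mathcal E_1'$ and $V_i=\mathcal E_i|_0$ for $i\ge2$ defines a map $\operatorname{ev}:Y_{\mathbf d}\to[E/G]$.

**Lemma 5.1.** *The map $\operatorname{ev}$ is smooth.*

*Proof.* Put $\mathcal E_0=\mathcal O^n$. Deformations of the chain $(\mathcal E_i)$ are governed by the two-term complex
$$\bigoplus_{i\ge1}\mathcal End(\mathcal E_i)\longrightarrow\bigoplus_{i\ge1}\mathcal Hom(\mathcal E_i,\mathcal E_{i-1}).\tag{5.1}$$
Its differential is injective; let $\mathcal T$ be the cokernel. The obstruction to lifting a deformation of the chain of fibres at $0$ lies in $H^1(\mathcal T(-[0]))$.

At the generic point, $\mathcal T$ is a tangent space of the flag variety. So the natural map $\mathcal End(\mathcal O^n)\to\mathcal T$ has torsion cokernel, and the obstruction group vanishes because $H^1(\mathcal O(-1))=0$. Choosing the quotient $V_1$ of $\mathcal E_1|_0$, and then retaining only the data in $E$, are smooth operations. ∎

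For an equivariant class $F$ on $E$, put $Z_{\mathbf d}(F)=\rho_!\operatorname{ev}^*F$. Let $o\in\mathcal B_{\mathbf d}$ be the point where all divisors are supported at $0$. Let $Z^o_{\mathbf d}(F)$ be the restriction to $\mathcal Q\times\{o\}$, and put $Z^o(F)=\sum_{\mathbf d}Z^o_{\mathbf d}(F)y^{\mathbf d}$.

**Proposition 5.2.** *If $F$ is effective, then every coefficient of $\Pi\,Z^o(F)$ is effective.*

*Proof.* Write $\Pi Z^o(F)=\sum_{\mathbf d}N_{\mathbf d}y^{\mathbf d}$. We will show that $N_{\mathbf d}$ is the part of $Z_{\mathbf d}(F)$ supported over $o$.

Fix a rational point of $\mathcal Q$. A chain above it consists of two pieces of data:

- a complete flag $(W_i)$ in the generic fibre, with $\dim W_i=n_i$;
- at each closed point $P$, lattices $M_1=\mathcal E_{1,P}$ and $M_{i+1}\subseteq M_i\cap W_{i+1}$, with equality at almost all $P$.

The value of $\operatorname{ev}^*F$ depends only on the lattices at $0$.

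Let $P\ne0$. By the Hermite normal form, the number of choices of $M_{i+1}$ with colength $e_j$ in the graded piece $W_{h_j}/W_{h_j+1}$, for each $j\in J_{i+1}$, is
$$\prod_jv^{\,e_j\deg P\cdot\#\{j'\in J_{i+1}:\,j'<j\}}.$$
This number does not depend on $M_i$ or on the flag. The colength $e_j$ raises each of $d_{i+1},\dots,d_{h_j}$ by $e_j\deg P$. By (3.1), giving the divisor of a flat row $i$ multiplicity $e$ at $P$, rather than $0$, therefore multiplies the generating function by
$$\sum_{\sum_je_j=e}\ \prod_{j\in J_i}(w_j/u_i)^{e_j\deg P}.\tag{5.2}$$

Let $\mathbf e=(e_{i,j})$ range over tuples of nonnegative integers indexed by flat $i$ and $j\in J_i$. Let $a_{\mathbf d,\mathbf e}$ be the finite map on $\prod_{i,j}\operatorname{Sym}^{e_{i,j}}\mathbb P^1$ given by
$$(\mathfrak d_{i,j})\longmapsto\Bigl((d_{i+1}-d_i)[0]+\sum_j\mathfrak d_{i,j}\Bigr)_{i\text{ flat}}.$$
Multiplication by $w_j/u_i$ raises $d_{i+1}-d_i$ by one and fixes the other differences at flat rows. In particular, $N_{\mathbf d}=0$ unless these differences are nonnegative. We claim that
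$$\sum_{\mathbf d}Z_{\mathbf d}(F)y^{\mathbf d}=\sum_{\mathbf d,\mathbf e}\bigl(N_{\mathbf d}\boxtimes(a_{\mathbf d,\mathbf e})_!1\bigr)\,y^{\mathbf d}\prod_{i,j}(w_j/u_i)^{e_{i,j}}.\tag{5.3}$$
Over $o$, this is the definition of $N_{\mathbf d}$. A multiplicity at a point $P\ne0$ multiplies both sides by (5.2). The same holds over every finite extension, which proves the claim.

The map $a_{\mathbf d,\mathbf e}$ is finite, with smooth irreducible source. So every constituent of $(a_{\mathbf d,\mathbf e})_!1$ has the whole image as its support. For $\mathbf e\ne0$ this image has positive dimension. By (5.3), $N_{\mathbf d}$ is therefore exactly the part of $Z_{\mathbf d}(F)$ whose constituents are supported in $\mathcal Q\times\{o\}$. It is effective by Lemma 5.1, (E1) and (E2). ∎

### 5.2. The sign functional

Let $\varpi$ be the coordinate on $\mathbb P^1$, and let $\mathbb G_m$ act so that $\varpi^e$ has weight $e$. A fixed subsheaf of $\mathcal O^n$ is a direct sum of sheaves $\mathcal O(-m[0]-m'[\infty])$ along constant lines. It amounts to a subspace of $\mathbb F_v^n$ with two filtrations, one at $0$ and one at $\infty$.

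At a fixed point of $\mathcal Q$, give a summand of $\mathcal E_1$ with order $m$ at $0$ the type $B_m$ if it lies in $\mathcal E_1'$, and the type $A_m$ otherwise. Let $\mathcal C$ be the fixed component on which the types are $\Lambda_1,\dots,\Lambda_n$ and the orders at $\infty$ are $n-1,\dots,0$. Both filtrations are then complete flags, so $\mathcal C\cong\mathrm{Fl}_n\times\mathrm{Fl}_n$.

The $GL_n$-invariant functions on $\mathcal C$ form the Hecke algebra under convolution. Let $\operatorname{sgn}$ be its sign character, which takes the indicator of relative position $w$ to $(-1)^{\operatorname{length}(w)}$. It kills every function that is independent of one subspace of one of the flags. For a $GL_n\times\mathbb G_m$-equivariant class $N$ on $\mathcal Q$, put
$$\omega(N)=\operatorname{sgn}(\operatorname{Loc}N).$$

**Lemma 5.3.** *If $N$ is effective, then $\omega(N)$ is the trace of an effective class on a point.*

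*Proof.* By (E3), $\operatorname{Loc}N$ is effective. Its constituents are twists of the intersection complexes of orbit closures. For every orbit other than the diagonal, this complex is pulled back along a $\mathbb P^1$-fibration that forgets one subspace, so $\operatorname{sgn}$ kills it. The remaining part is the constant sheaf on the diagonal times a class on a point. That class is effective by (E2), and its trace is $\omega(N)$. ∎

### 5.3. Recovering winding tableaux

**Proposition 5.4.** *Up to a monomial in $v$ and $y$ that is independent of $\alpha$, we have $\omega(Z^o(L_\alpha))=v^{-\operatorname{eq}(\alpha)}\Gamma_\alpha$.*

*Proof.* Let $Y_{\mathbf d,\alpha}$ parametrize points of $Y_{\mathbf d}$ together with flags $(V_i^\sigma)$ as in the definition of $L_\alpha$. It is projective, and smooth by Lemma 5.1. Let $\mathcal E_i^\sigma\subseteq\mathcal E_i$ be the preimage of $V_i^\sigma$. These subsheaves make $(\mathcal E_i)$ a chain of parabolic sheaves.

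Under the flow, every point of $\mathbb P^1$ other than $0$ tends to $\infty$. So a point of $Y_{\mathbf d,\alpha}$ lies over $o$ if and only if its limit does. It therefore suffices to count the fixed points over $\mathcal C\times\{o\}$, each with weight $v$ raised to the number of its positive tangent weights.

*Step 1: fixed points.* A fixed parabolic sheaf is a sum of parabolic line bundles $\mathcal L(a,b)$. Here $\mathcal L(a,b)$ has underlying sheaf $\mathcal O(-\operatorname{wd}(a)[0]-b[\infty])$, and it lies in $\mathcal E^\sigma$ exactly when $\sigma\ge\bar a$. Record the values of $a$ and of $b$ for $\mathcal E_i$, in weakly decreasing order, as row $i$ of arrays $T$ and $T^\infty$ of shape $D_{1,\mathrm{id}}$.

The array $T$ has content $\alpha$ and satisfies (W1). The first row of $T^\infty$ is $(n-1,\dots,0)$. Lying over $o$ means that rows $i$ and $i+1$ of $T^\infty$ agree for flat $i$.

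A fixed point of type $(T,T^\infty)$ consists of a complete flag $W=(W_i)$ in $\mathbb F_v^n$ and two families of filtrations. The family at $0$ consists of increasing filtrations $U_i$ of $W_i$, with jumps given by row $i$ of $T$, such that $U_{i+1}(a)\subseteq U_i(a)$ for all $a$. The family at $\infty$ is defined in the same way from $T^\infty$.

Let $k_T(U,W)$ count the families at $0$ with $U_1=U$. The number of fixed points over a point of $\mathcal C$ is then the convolution of $k_T$ with the transpose of $k_{T^\infty}$. Its sign character is $\operatorname{sgn}(k_T)\operatorname{sgn}(k_{T^\infty})$.

*Step 2: $\operatorname{sgn}(k_T)$ is $1$ if $T$ satisfies (W2), and $0$ otherwise.* Extend $U_i$ to a flag $\tilde U_i$ in $\mathbb F_v^n$ by adjoining the $W_{i'}$ with $i'\le i$. Then $\tilde U_1=U$ and $\tilde U_\ell=W$. So $k_T$ is the convolution of the indicators $k_i$ of the relations between $\tilde U_i$ and $\tilde U_{i+1}$.

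If a row of $T$ has a repeated entry, this convolution passes through a partial flag variety, and $\operatorname{sgn}(k_T)=0$. Suppose there is no repetition. List row $i+1$ as $b_1<b_2<\cdots$, appending $b_{n_i}=\infty$ if $i$ is not flat. Put $\nu_s=\dim U_i(b_s)$.

The relation $k_i$ imposes two conditions. The flags agree in dimensions $\ge n_i$, and for $s\le n_i$ the $s$-dimensional subspace of $\tilde U_{i+1}$ lies in the $\nu_s$-dimensional subspace of $\tilde U_i$. There are three cases.

- If $\nu_s=s$ for all $s$, which is condition (W2) for these two rows, then $k_i$ is the identity.
- If $\nu_s<s$ for some $s$, then $k_i=0$.
- Otherwise $\nu_s=\nu_{s+1}$ for some $s$. Then $k_i$ is independent of the $s$-dimensional subspace of $\tilde U_{i+1}$, so $\operatorname{sgn}(k_i)=0$.

This proves Step 2. The same argument applies to $T^\infty$ and forces $T^\infty_{i,j}=n-j$. Hence the contributing types are exactly the fillings $T$ counted by $\Gamma_\alpha$, and
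$$d_i=\sum_j\operatorname{wd}T_{i,j}+\binom{n_i}2.$$

*Step 3: tangent weights.* The tangent space is computed by the parabolic version of (5.1). Its character is
$$\sum_{i\ge1}\bigl(\langle\mathcal E_i,\mathcal E_{i-1}\rangle-\langle\mathcal E_i,\mathcal E_i\rangle\bigr),$$
where $\mathcal E_0=\mathcal L(0,0)^n$ and $\langle\ ,\ \rangle$ is the equivariant Euler characteristic of the parabolic $\mathcal Hom$ sheaf.

The map $\varpi^e:\mathcal L(a,b)\to\mathcal L(a',b')$ is regular at $0$ when $a+pe\ge a'$, and regular at $\infty$ when $e\le b-b'$. So this pair contributes
$$\max(b-b',0)-\max\bigl(\lceil(a'-a)/p\rceil-1,\,0\bigr)$$
positive weights. The first term depends only on $T^\infty$, which is fixed. By (W2), the number of positive weights is therefore a constant plus
$$\sum_i\sum_{j<j'}\Bigl\lceil\frac{T_{i,j}-T_{i,j'}}p\Bigr\rceil-\sum_i\sum_{j<j'}\Bigl\lceil\frac{T_{i,j}-T_{i+1,j'}}p\Bigr\rceil.$$
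Since $\lceil\theta\rceil+\lceil-\theta\rceil=1-\chi(\theta\in\mathbb Z)$, this is a constant minus $\operatorname{att}(T)+\operatorname{eq}(\alpha)$. Summing over $T$, with $q=v^{-1}$, proves the proposition. ∎

*Proof of Proposition 3.5 and Theorem 1.3(b).* Apply $F\mapsto\omega(\Pi Z^o(F))$ to the identity of Proposition 4.1. By Proposition 5.4, up to a monomial in $v$ and $y$,
$$\Pi\sum_\alpha R_{\mathcal D,\alpha}\Gamma_\alpha\Big|_{q=v^{-1}}=\sum_\gamma s_\gamma(x)\,\omega\bigl(\Pi Z^o(F_{\mathcal D,\gamma})\bigr),$$
and the same holds over every finite extension of $\mathbb F_v$. In particular, the left side is symmetric in $x$.

The coefficients of $\Pi Z^o(F_{\mathcal D,\gamma})$ are effective by Propositions 4.1 and 5.2. They are $GL_n\times\mathbb G_m$-equivariant, because they are combinations of the classes $Z^o_{\mathbf d}(L_\alpha)$. By Lemma 5.3, the coefficient of $s_\gamma y^{\mathbf d}$ on the right is the trace of an effective class on a point. On the left, this coefficient is a Laurent polynomial in $q$. By (E4), that polynomial has nonnegative coefficients.

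This proves Proposition 3.5, and with it Theorem 1.3(b). ∎

## 6. Future direction

We close with three questions that this paper does not answer.

- When flat rows are present, Theorem 1.3(a) involves cancellation. Theorem 1.3(b) shows that the result is positive, but we have no combinatorial model for the surviving terms.
- We do not prove the extended science fiction conjecture [KO24, Conjecture 2.3], which concerns the Garsia–Haiman modules themselves.
- Up to a sign and a monomial, $\mathrm I_{\mu,\lambda,k}$ is the Euler characteristic of a twist of the Procesi bundle on a Grassmannian inside the Hilbert scheme. Theorem 1.3(b) suggests that this cohomology is concentrated in one degree, which would extend the vanishing theorem of [GKSX26] beyond projective spaces.
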